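\documentclass{amsart}
\usepackage{amsfonts, amssymb, mathrsfs}

\newcommand{\Ck}[1]{\mathscr{C}({#1})}
\newcommand{\Cz}[1]{\mathscr{C}_0({#1})}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\set}[2]{\{{#1}\;|\;{#2}\}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Trees and approximation by G\^{a}teaux smooth norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a scattered compact space $K$ such that $\Ck{K}$ admits a
G\^{a}teaux smooth norm, while such norms are nowhere dense among its
equivalent norms. This space has renormings at arbitrarily large
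Banach--Mazur distance from every G\^{a}teaux smooth space. Hence
G\^{a}teaux renormability is not preserved by countable $\ell_2$-sums or
$c_0$-sums. We also answer a question of Smith by exhibiting a space of
continuous functions that has a $C^\infty$ smooth lattice norm but no norm
with strictly convex dual.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

All Banach spaces in this paper are real, and a \emph{norm} on a Banach space
means one equivalent to the given norm. A norm $N$ on $X$ is
\emph{G\^{a}teaux smooth}, or \emph{G\^{a}teaux}, if it is G\^{a}teaux
differentiable away from the origin. Equivalently, each $x\neq 0$ has exactly
one \emph{norming functional}, that is, one $\xi\in X^*$ with $|\xi|\leq N$
and $\xi(x)=N(x)$. A norm is \emph{strictly convex} if its unit sphere
contains no segment, and a norm whose dual is strictly convex is G\^{a}teaux.
A \emph{lattice norm} satisfies $N(f)\leq N(g)$ whenever $|f|\leq|g|$. Our
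general reference is \cite{dgz}.

Give the set of norms on $X$ the topology of uniform convergence on bounded
sets. A recurring question of renorming theory asks whether the existence of
one norm with a given property forces such norms to be dense. For the
classical convexity properties it does.

\begin{thm}[Fabian, Zaj\'{\i}\v{c}ek and Zizler \cite{fzz}; see
{\cite[Section II.4]{dgz}}]
\label{fzzthm}
If $X$ admits a strictly convex norm, then such norms are residual, and in
particular dense. The same holds for norms with strictly convex dual.
\end{thm}

Thus G\^{a}teaux norms are dense on every weakly countably determined space
\cite{merc}, and on $\Ck{K}$ for every Gruenhage compact space $K$
\cite{smith09}. For $C^k$ smooth norms, the question is discussed in
\cite{dgz,hp}. It has a positive answer for separable spaces \cite{ht}, for
$c_0(\Gamma)$ \cite{bs} and for some further non-separable spaces \cite{st}.
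Theorem \ref{fzzthm} does not settle the G\^{a}teaux case, because smoothness
need not come from convexity of the dual.

\begin{thm}[Talagrand \cite{tal}]
\label{talthm}
The space $\Ck{[0,\omega_1]}$ admits a Fr\'{e}chet smooth norm, but no norm
with strictly convex dual.
\end{thm}

Much of what is known about G\^{a}teaux norms beyond the reach of Theorem
\ref{fzzthm} comes from trees \cite{haydon95,haydon99,smith07}. A \emph{tree}
is a partially ordered set $(\Upsilon,\preccurlyeq)$ in which every set
$(0,t]=\set{s}{s\preccurlyeq t}$ is well-ordered. We write
$(s,t]=(0,t]\setminus(0,s]$ for $s\preccurlyeq t$, and
$(s,\infty)=\set{t}{s\prec t}$. The symbols $0$ and $\infty$ do not denote
elements of $\Upsilon$. Our trees have a least element, and no chain in them
has two minimal upper bounds. Any two elements $t,u$ therefore have a greatest
common predecessor $t\wedge u$. An element is a \emph{limit} if it is neither
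the least element nor an immediate successor. The coarsest topology making
every $(0,t]$ clopen is Hausdorff, locally compact and scattered. As usual,
$\Cz{L}$ denotes the space of continuous functions vanishing at infinity on a
locally compact space $L$.

The next result is a special case of Smith's characterisation of the trees
that give strictly convex dual norms.

\begin{thm}[Smith \cite{smith06}; see also {\cite[Corollary 2]{smith07}}]
\label{smiththm}
If a tree $\Upsilon$ admits a strictly increasing real-valued function, then
$\Cz{\Upsilon}$ admits a lattice norm with strictly convex dual.
\end{thm}

This applies to Kurepa's tree $\sigma\rat$ of all well-ordered subsets of
$\rat$, ordered by end-extension: enumerate $\rat$ as $(q_n)$ and consider
$t\mapsto\sum_{q_n\in t}2^{-n}$. On the other hand, Haydon showed that
$\Cz{\sigma\rat}$ has no Fr\'{e}chet smooth norm (see
\cite[Corollary 1]{smith07}). So $\sigma\rat$ and $\omega_1$ produce
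G\^{a}teaux norms for quite different reasons.

We show that these two sources of smoothness, placed side by side in a direct
sum, can be made to obstruct one another. Our main result is the following.
It requires no additional set-theoretic axioms.

\begin{thm}
\label{main}
There is a scattered locally compact space $\Omega$, of cardinality
continuum, such that $X=\Cz{\Omega}$ has the following properties.
\begin{enumerate}
\item $X$ admits a G\^{a}teaux lattice norm.
\item For each $\ep\in(0,1]$ there is a norm $\norm{\cdot}_\ep$ on $X$ such
that, if $N$ is a G\^{a}teaux norm and
$\norm{\cdot}_\ep\leq N\leq C\norm{\cdot}_\ep$, then $C>1/(8\ep)$.
\end{enumerate}
\end{thm}

The space $X$ is isomorphic to its hyperplanes, and hence to $\Ck{K}$, where
$K$ is the one-point compactification of $\Omega$. We know of no earlier
example in which G\^{a}teaux norms exist without being dense. Here density
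fails in the strongest possible way.

\begin{cor}
\label{nowhere}
The G\^{a}teaux norms on $X$ form a non-empty, nowhere dense subset of the
set of all norms.
\end{cor}

Part (2) of Theorem \ref{main} says more than this, since the constant $C$ is
unbounded. As a result, the class of G\^{a}teaux renormable spaces lacks one
of the most basic permanence properties.

\begin{cor}
\label{sums}
There are mutually isomorphic Banach spaces $X_n$, $n\geq 1$, each admitting
a G\^{a}teaux norm, such that neither $(\bigoplus X_n)_{c_0}$ nor any of the
spaces $(\bigoplus X_n)_{\ell_p}$, $1\leq p<\infty$, admits a G\^{a}teaux
norm.
\end{cor}

By contrast, Theorem \ref{fzzthm} implies that admitting a strictly convex
norm, or a norm with strictly convex dual, passes to $\ell_2$-sums. Corollary
\ref{sums} restricts the form that a general characterisation of G\^{a}teaux
renormability can take: no condition that is stable under countable
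$\ell_2$-sums will do. We stress that $X$ contains $\Cz{\sigma\rat}$, so our
results say nothing about the density of Fr\'{e}chet smooth norms.

The construction also settles a question about lattice norms. Fabian,
H\'{a}jek and Zizler \cite{fhz} proved that $\Cz{[0,\omega_1)}$ has no
G\^{a}teaux lattice norm. Smith \cite[Corollary 2]{smith07} extended this by
showing that, for trees, a G\^{a}teaux lattice norm on $\Cz{\Upsilon}$ yields
a norm with strictly convex dual. He asked whether the same is true for all
locally compact spaces, and for Banach lattices in general
\cite[Problem 3]{smith07}. Both answers are negative, even for $C^\infty$
smooth norms.

\begin{thm}
\label{lattice}
There is a scattered locally compact space $L$ of cardinality $\aleph_1$,
with one-point compactification $K$, such that both $\Cz{L}$ and $\Ck{K}$
admit $C^\infty$ smooth lattice norms, but neither admits a norm with
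strictly convex dual.
\end{thm}

Section \ref{sect:lattice} contains the proof of Theorem \ref{lattice}, and
Section \ref{sect:obstruction} that of Theorem \ref{main}. In Section
\ref{sect:examples} we deduce the two corollaries and show that the
three-space property for G\^{a}teaux norms fails within the class of Asplund
spaces. The norms $\norm{\cdot}_\ep$ are not supremum norms and $\Omega$ is
not presented as a tree, which suggests two questions.

\begin{prob}
If $\Ck{K}$ admits a G\^{a}teaux norm, is its supremum norm a limit of
G\^{a}teaux norms?
\end{prob}

\begin{prob}
If $\Upsilon$ is a tree and $\Cz{\Upsilon}$ admits a G\^{a}teaux norm, are
such norms dense?
\end{prob}

\section{Smooth lattice norms over trees}
\label{sect:lattice}

Throughout this section, $\Upsilon$ is a tree whose intervals $(0,t]$ are
countable, $R$ is a locally compact Hausdorff space, and
$\pi:R\to\Upsilon$ is a map such that each set
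\[
R_t=\pi^{-1}(0,t]
\]
is countable, compact and open. Note that $R_t\cap R_u=R_{t\wedge u}$. We
shall enlarge $R$, by adding isolated points, to a space with very good
smoothness properties. The first lemma is the familiar construction of a
coherent sequence from the theory of Aronszajn trees (cf.\ \cite{tod}).

\begin{lem}
\label{coherent}
There are finite-to-one maps $\kappa_t:R_t\to\omega$, $t\in\Upsilon$, such
that $\kappa_t$ and $\kappa_u$ differ at only finitely many points of
$R_t\cap R_u$, for all $t,u\in\Upsilon$.
\end{lem}

\begin{proof}
It is enough to arrange this when $u\prec t$, and we use recursion on $t$. On
the countable set $\pi^{-1}(t)$, let $\kappa_t$ be any injection. If $t$ is
an immediate successor of $s$, let $\kappa_t=\kappa_s$ on $R_s$. If $t$ is a
limit, choose a cofinal sequence $s_0\prec s_1\prec\cdots$ of strict
predecessors of $t$, and put
\[
\kappa_t(r)=\max\{n,\kappa_{s_n}(r)\},
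\]
where $n$ is least such that $r\in R_{s_n}$. This map is finite-to-one. For
$m\leq n$, the maps $\max\{m,\kappa_{s_m}\}$, $\kappa_{s_m}$ and
$\kappa_{s_n}$ agree on all but finitely many points of $R_{s_m}$. Hence
$\kappa_t$ and $\kappa_{s_n}$ agree on all but finitely many points of
$R_{s_n}$, and the requirement follows for every $u\prec t$.
\end{proof}

\begin{defn}
\label{defL}
Let $L$ be the disjoint union of $R$ and $D=R\times\omega$. Define
$p:L\to R$ by $p(r)=p(r,n)=r$, and put
\[
L_t=R_t\cup\set{(r,n)}{r\in R_t\text{ and }n\geq\kappa_t(r)}.
\]
The basic open subsets of $L$ are the singletons in $D$ and the sets
$(L_t\cap p^{-1}(V))\setminus F$, where $t\in\Upsilon$, $V\subseteq R_t$ is
open in $R$, and $F\subseteq D$ is finite.
\end{defn}

By Lemma \ref{coherent}, if $V\subseteq R_t\cap R_u$ then $L_t\cap p^{-1}(V)$
and $L_u\cap p^{-1}(V)$ differ by a finite subset of $D$. So these sets do
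form a base for a topology. It induces the original topology on the closed
set $R$, and it makes $p$ continuous. Points of $D$ are clopen, so $L$ is
Hausdorff.

\begin{lem}
\label{propL}
Each $L_t$ is countable, compact and open, and $L$ is locally compact and
scattered. Moreover,
\begin{enumerate}
\item $(r,n)\to r$ as $n\to\infty$, for every $r\in R$;
\item every compact subset of $L$ meets each $R\times\{n\}$ in a finite set.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $L_t$ is countable and open. Given a cover of $L_t$ by basic open
sets, finitely many of them cover $R_t$. By the remark above, these cover all
but finitely many points of $L_t$, so $L_t$ is compact. Every point of $L$
now has a countable compact neighbourhood, whence $L$ is scattered. Property
(1) is immediate. For (2), a compact set is covered by finitely many sets
$L_t$ and finitely many points of $D$, and each $\kappa_t$ is finite-to-one.
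\end{proof}

Lemma \ref{propL} says that $f\mapsto(2^{-n}f(r,n))_{(r,n)\in D}$ maps
$\Cz{L}$ into $c_0(D)$ and detects every point at which $f$ is non-zero. This
is the situation exploited by Talagrand \cite{tal} and Haydon \cite{haydon96}
to build smooth norms, with the extra feature that our operator is a lattice
homomorphism. We give a direct version of their argument, which also deals
with the point at infinity.

\begin{prop}
\label{smoothL}
Let $K=L\cup\{\infty\}$ be the one-point compactification of $L$. Then
$\Ck{K}$, and hence $\Cz{L}$, admits a $C^\infty$ smooth lattice norm.
\end{prop}

\begin{proof}
Fix a convex $C^\infty$ function $\theta:\real\to[0,\infty)$ that vanishes on
$(-\infty,0]$ and satisfies $\theta(1)=2$. Put $\gamma_n=2^{-n-1}$. Given
$f\in\Ck{K}$, define
\begin{align*}
\alpha_{r,n}(f)&=\theta\bigl(1-\gamma_n^{-1}(1-|f(r,n)|)\bigr),\\
\beta_{r,n}(f)&=\theta\bigl(4|f(r,n)|-2-4\gamma_n^{-1}(1-|f(r)|)\bigr),\\
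\Phi(f)&=\theta(4|f(\infty)|-1)
+\sum_{(r,n)\in D}\bigl(\alpha_{r,n}(f)+\beta_{r,n}(f)\bigr).
\end{align*}
The function $\Phi:\Ck{K}\to[0,\infty]$ is convex and lower semicontinuous,
it is an increasing function of $|f|$, and it vanishes if
$\norm{f}_\infty\leq\frac14$. Let
\[
U=\set{f\in\Ck{K}}{\norm{f}_\infty<1\text{ and }|f(\infty)|<\tfrac12}.
\]

We claim that $\Phi\geq2$ outside $U$. This is clear if
$|f(\infty)|\geq\frac12$, or if $|f(r,n)|\geq1$ for some $(r,n)\in D$. In the
remaining case, $|f(r)|\geq1$ for some $r\in R$. By Lemma \ref{propL} (1)
there is $n$ with $|f(r,n)|\geq\frac34$, and then $\beta_{r,n}(f)\geq2$.

Next, we show that $\Phi$ is $C^\infty$ on $U$. Each term is smooth there,
because the argument of $\theta$ is negative whenever one of the values of
$f$ appearing in it is zero. Given $f_0\in U$, take $\eta>0$ such that
$\norm{f_0}_\infty<1-2\eta$ and $|f_0(\infty)|<\frac12-\eta$. The set $E$ on
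which $|f_0|\geq\frac12-\eta$ is a compact subset of $L$. Suppose that
$\norm{f-f_0}_\infty<\eta$ and that $\alpha_{r,n}(f)$ or $\beta_{r,n}(f)$ is
non-zero. As $\norm{f}_\infty<1-\eta$, we obtain $\gamma_n>\eta$ and
$|f(r,n)|>\frac12$, so $(r,n)\in E$. By Lemma \ref{propL} (2), only finitely
many pairs $(r,n)$ qualify. Thus the sum is locally finite on $U$.

The Minkowski functional of the closed set $\set{f}{\Phi(f)\leq1}\subseteq U$
is therefore a lattice norm. On its unit sphere we have $\Phi(f)=1$ and, by
convexity, $\Phi'(f)(f)\geq1$. The implicit function theorem shows that this
norm is $C^\infty$ away from the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Take $\Upsilon=R=[0,\omega_1)$ and let $\pi$ be the identity. Proposition
\ref{smoothL} supplies the lattice norms. The closed set
$R\cup\{\infty\}\subseteq K$ is homeomorphic to $[0,\omega_1]$, so
$\Ck{[0,\omega_1]}$ is a quotient of $\Ck{K}$. The property of admitting a
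norm with strictly convex dual passes to quotients. By Theorem \ref{talthm},
$\Ck{K}$ fails this property, and hence so does its hyperplane $\Cz{L}$.
\end{proof}

\section{An obstruction to G\^{a}teaux smooth approximation}
\label{sect:obstruction}

From now on, $\Upsilon=\sigma\rat$. We begin by splitting some of its limit
elements into convergent sequences. Related splittings of trees appear in
\cite{smith11}.

Choose rationals $a_\tau<b_\tau$, indexed by the finite sequences
$\tau\in\omega^{<\omega}$, such that
\[
a_\tau<a_{\tau^\frown0}<b_{\tau^\frown0}<a_{\tau^\frown1}<b_{\tau^\frown1}
<\cdots<b_\tau
\qquad\text{and}\qquad
\lim_k a_{\tau^\frown k}=b_\tau.
\]
Fix also a map $j:\omega\to\omega$ that takes every value infinitely often.

\begin{defn}
\label{coded}
We call $t\in\Upsilon$ \emph{coded} if there is $z\in\omega^\omega$ such that
$\set{a_{z|n}}{n\in\omega}$ is a cofinal subset of $t$. The \emph{ladder} of
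$t$ is the sequence given by $t_n=\set{q\in t}{q\leq a_{z|n}}$. The set of
coded elements is denoted by $\Sigma$.
\end{defn}

The sequence $z$ is determined by $t$. Indeed,
$a_{z|n}\leq\sup t\leq b_{z|n}$ for all $n$, and the real intervals
$[a_\tau,b_\tau]$, $\tau\in\omega^n$, are pairwise disjoint. So the ladder is
well-defined. It is strictly increasing, and its supremum is the limit
element $t$.

\begin{defn}
\label{defR}
Let $R$ consist of $\Upsilon$ together with new points $t^i$, for
$t\in\Sigma$ and $i\in\omega$. Define $\pi:R\to\Upsilon$ by
$\pi(t)=\pi(t^i)=t$. Put $R_t=\pi^{-1}(0,t]$ for $t\in\Upsilon$, and
\[
A_{t,i}=\{t^i\}\cup\bigcup_{j(n)=i}(R_{t_{n+1}}\setminus R_{t_n})
\]
for $t\in\Sigma$ and $i\in\omega$. We call the sets $R_t$ and $A_{t,i}$
\emph{generators}, and give $R$ the coarsest topology in which they are all
clopen.
\end{defn}

For fixed $t\in\Sigma$, the sets $A_{t,i}$ are pairwise disjoint subsets of
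$R_t$.

\begin{lem}
\label{propR}
The space $R$ is Hausdorff, and each $R_t$ is countable, compact and open.
The sets $A_{t,i}\setminus R_s$, $s\prec t$, form a base of neighbourhoods of
$t^i$.
\end{lem}

\begin{proof}
The generators separate points, and each $R_t$ is countable and open. We make
the following observation.
\begin{itemize}
\item[$(\dagger)$] If $t$ is a limit and $G$ is a generator that is not one
of the sets $A_{t,i}$, then there is $s\prec t$ such that $R_t\setminus R_s$
is either contained in $G$ or disjoint from $G$.
\end{itemize}
Let $G$ be $R_u$ or $A_{u,i}$. If $t\not\preccurlyeq u$, take $s=t\wedge u$.
If $t\preccurlyeq u$ and $G=R_u$, any $s\prec t$ will do. Otherwise
$G=A_{u,i}$ and $t\prec u$. Then $t$ belongs to $(\varnothing,u_0]$ or to
some $(u_n,u_{n+1}]$, and we let $s$ be the left endpoint of that interval.
This proves $(\dagger)$, from which the assertion about neighbourhoods
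follows.

We prove that $R_t$ is compact by induction on $t$. If $t$ is not a limit,
then $R_t$ is a singleton or is obtained by adding one point to an earlier
$R_s$. Let $t$ be a limit and let $\mathscr{U}$ be an ultrafilter containing
$R_t$. If $\mathscr{U}$ contains some $R_s$ with $s\prec t$, it converges in
$R_s$. So assume that it contains $R_t\setminus R_s$ for all $s\prec t$. Put
$r=t^i$ if $t\in\Sigma$ and $A_{t,i}\in\mathscr{U}$ for some $i$, and $r=t$
otherwise. By $(\dagger)$ and the choice of $r$, a generator belongs to
$\mathscr{U}$ exactly when it contains $r$. Hence $\mathscr{U}$ converges to
$r$.
\end{proof}

It follows that $\pi$ is continuous and proper, and that Section
\ref{sect:lattice} applies to $R$. Let $L$, $p$ and $L_t$ be as in Definition
\ref{defL}. Let $\Omega$ be the topological sum of $\Upsilon$ and $L$, so that
\[
X=\Cz{\Omega}=\Cz{\Upsilon}\oplus_\infty\Cz{L}.
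\]

\begin{defn}
\label{defnorm}
Define $Q:X\to\Cz{R}$ by $Q(f,g)=f\circ\pi+g|_R$. For $\ep\in(0,1]$, let
\[
\norm{x}_\ep=\max\{\norm{Qx}_\infty,\ \ep\norm{x}_\infty\}.
\]
\end{defn}

This is a norm on $X$, as
$\ep\norm{\cdot}_\infty\leq\norm{\cdot}_\ep\leq2\norm{\cdot}_\infty$. We shall
use two kinds of vectors. Given $s\preccurlyeq u$ (or $s=0$), and given a
compact open set $A\subseteq R_t$, put
\[
e_{s,u}=(\ind{(s,u]},0)\qquad\text{and}\qquad
\ell_t(A)=(0,\ind{L_t\cap p^{-1}(A)}).
\]
Then $Qe_{s,u}=\ind{R_u\setminus R_s}$, where $R_0=\varnothing$, and
$Q\ell_t(A)=\ind{A}$. The map $\ell_t$ is additive on disjoint sets.

Each kind of vector has something that the other lacks. The vectors $e_{s,u}$
add up exactly along branches, which allows us to pass to limits. The vectors
$\ell_t(A)$ can tell the points $t^i$ apart. For small $\ep$, the norm
$\norm{\cdot}_\ep$ nearly identifies bounded vectors that have the same image
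under $Q$, and so lets us use both features at once.

Given $s\in\Upsilon$, let $X_s$ be the subspace of all $(f,g)\in X$ such that
$f$ vanishes outside $(s,\infty)$ and $g$ vanishes outside
$(\pi\circ p)^{-1}(s,\infty)$. If $s\preccurlyeq u$, then $X_s$ contains
$e_{s,u}$, and it contains $\ell_u(A)$ whenever $A\subseteq R_u\setminus R_s$.
Also, $(Qy)(s)=0$ for every $y\in X_s$. For a norm
$N\geq\norm{\cdot}_\ep$, we define seminorms
\[
N_s(x)=\inf\set{N(x+y)}{y\in X_s}.
\]
They satisfy
\begin{equation}
\label{lower}
(Qx)(s)\leq N_s(x)\leq N(x).
\end{equation}

These seminorms play the part of Haydon's $\mu$-functions, and the weak limit
in Step 3 below is his argument for bad points \cite[Lemma 3.1]{haydon99}.
The linear penalty in Step 1 is modelled on \cite[Theorem 8.1]{haydon99} and
\cite[Lemma 3]{smith07}. The use of shrinking bounded wedges comes from the
standard proof of Kurepa's theorem that $\sigma\rat$ is not a countable union
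of antichains.

\begin{proof}[Proof of Theorem \ref{main}]
The space $\Omega$ is scattered and has cardinality continuum. By Theorem
\ref{smiththm} and Proposition \ref{smoothL}, both $\Cz{\Upsilon}$ and
$\Cz{L}$ admit G\^{a}teaux lattice norms. Their $\ell_2$-sum gives (1).

To prove (2), let $N$ be any norm on $X$ such that
\[
\norm{\cdot}_\ep\leq N\leq C\norm{\cdot}_\ep
\qquad\text{and}\qquad C\ep\leq\tfrac18.
\]
We shall find a non-zero point at which $N$ has more than one norming
functional.

\medskip
\noindent\emph{Step 1: the recursion.}
We construct sequences $\tau_n\in\omega^n$, each extending the previous one,
together with elements $t_0\prec s_0\prec t_1\prec s_1\prec\cdots$ of
$\Upsilon$ satisfying $\max t_n=a_{\tau_n}$, numbers $\delta_n\geq0$ and
functionals $\xi_n\in X^*$. We write $h_{-1}=1$ and
$h_n=1+\delta_0+\cdots+\delta_n$. Let $\tau_0$ be the empty sequence and
$t_0=\{a_{\tau_0}\}$.

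Suppose that $\tau_n$, $t_0,\ldots,t_n$ and $\delta_0,\ldots,\delta_{n-1}$
have been chosen. Put
\begin{align*}
W_n&=\set{s\in\Upsilon}{t_n\prec s\text{ and }\sup s<b_{\tau_n}},\\
B_n&=\bigcup\set{R_{t_{m+1}}\setminus R_{t_m}}{m<n\text{ and }j(m)=j(n)}.
\end{align*}
The set $W_n$ is non-empty, and $B_n$ is a compact open subset of $R_{t_n}$.
For $s\succ t_n$ and $\delta\geq0$, define
\begin{align*}
d_n(s)&=\ell_{t_n}(B_n)+e_{t_n,s},\\
x_n(s,\delta)&=e_{0,s}+\sum_{m<n}\delta_md_m(s)+\delta d_n(s).
\end{align*}
We have $\norm{d_n(s)}_\infty=1$, and $Qd_n(s)$ is the indicator function of
$B_n\cup(R_s\setminus R_{t_n})$. Hence $N(d_n(s))\leq C$ and
$(Qd_n(s))(s)=1$. The same two facts hold for $e_{0,s}$ and for $d_m(s)$,
$m<n$. Let
\[
M_n(\delta)=\sup_{s\in W_n}N_s(x_n(s,\delta)).
\]
This function is $C$-Lipschitz and, by \eqref{lower},
\begin{equation}
\label{Mbounds}
h_{n-1}+\delta\leq M_n(\delta)\leq C(h_{n-1}+\delta).
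\end{equation}
Therefore $M_n(\delta)-\frac12\delta$ attains its minimum on $[0,\infty)$,
say at $\delta_n$. Put $v_n=M_n(\delta_n)$ and $x_n(s)=x_n(s,\delta_n)$. Note
that
\begin{equation}
\label{extend}
x_n(u)=x_n(s)+h_ne_{s,u}\qquad\text{whenever }t_n\prec s\preccurlyeq u.
\end{equation}

Let $\eta_n=2^{-n}$. By minimality,
$M_n(\delta_n+\eta_n)\geq v_n+\frac12\eta_n$, so there is $s_n\in W_n$ such
that
\[
N_{s_n}\bigl(x_n(s_n)+\eta_nd_n(s_n)\bigr)>v_n+\tfrac14\eta_n.
\]
The Hahn--Banach theorem gives a functional $\xi_n$ with
$|\xi_n|\leq N_{s_n}$ and
\[
\xi_n\bigl(x_n(s_n)+\eta_nd_n(s_n)\bigr)>v_n+\tfrac14\eta_n.
\]
In particular, $|\xi_n|\leq N$ and $\xi_n$ vanishes on $X_{s_n}$. Since
$\xi_n(x_n(s_n))\leq v_n$ and $\xi_n(d_n(s_n))\leq C$, it follows that
\begin{equation}
\label{xi}
\xi_n(d_n(s_n))>\tfrac14
\qquad\text{and}\qquad
\xi_n(x_n(s_n))>v_n-C\eta_n.
\end{equation}
Finally, as $\sup s_n<b_{\tau_n}$, we can choose $k$ with
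$a_{\tau_n^\frown k}>\sup s_n$. Put $\tau_{n+1}=\tau_n^\frown k$ and
$t_{n+1}=s_n\cup\{a_{\tau_{n+1}}\}$. This completes the recursion.

\medskip
\noindent\emph{Step 2: convergence.}
We have $W_{n+1}\subseteq W_n$ and $x_{n+1}(s,0)=x_n(s)$, so
$M_{n+1}(0)\leq v_n$. The choice of $\delta_{n+1}$ then gives
$v_{n+1}-\frac12\delta_{n+1}\leq v_n$. Similarly,
$v_0-\frac12\delta_0\leq M_0(0)\leq C$. Thus the sequence
$(v_n-\frac12h_n)$ is decreasing and bounded above by $C$. By
\eqref{Mbounds},
\[
\tfrac12h_n\leq v_n-\tfrac12h_n\leq C.
\]
We conclude that $h_n\leq2C$, that $\sum\delta_n<\infty$, and that $(v_n)$
converges to some limit $v$.

Let $t=\bigcup_nt_n$. The numbers $a_{\tau_n}$ are cofinal in $t$, so $t$ is
coded, and its ladder is precisely the sequence $(t_n)$. Define
\[
x=e_{0,t}+\sum_{m=0}^\infty\delta_md_m(t)=\lim_nx_n(t),
\]
where the limit is taken in norm. As $(Qx)(t)\geq1$, we have $x\neq0$.

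\medskip
\noindent\emph{Step 3: $\xi_n(x)\to N(x)$.}
Choose rationals $q_n$ with $b_{\tau_{n+1}}<q_n<b_{\tau_n}$. They are
distinct and greater than $\sup t$. So the sets $u_n=t\cup\{q_n\}$ are
distinct immediate successors of $t$, and $u_n\in W_n$. By the definition of
$v_n$, there is $y_n\in X_{u_n}$ such that
$N(x_n(u_n)+y_n)\leq v_n+2^{-n}$. By \eqref{extend},
\[
x_n(u_n)+y_n=x_n(t)+(h_ne_{t,u_n}+y_n).
\]
The vectors in brackets are bounded. They are disjointly supported, because
the $u_n$ are pairwise incomparable. Hence they converge weakly to $0$ in
$\Cz{\Omega}$. It follows that $x_n(u_n)+y_n\to x$ weakly, and so
$N(x)\leq v$.

On the other hand, $x_n(t)-x_n(s_n)=h_ne_{s_n,t}$ belongs to $X_{s_n}$. By
\eqref{xi},
\[
N(x)\geq\xi_n(x)>v_n-C\eta_n-N(x-x_n(t)),
\]
and the right-hand side tends to $v$. Therefore $\xi_n(x)\to v=N(x)$.

\medskip
\noindent\emph{Step 4: the norming functionals of $x$.}
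Fix $i\in\omega$ and put $g_i=\ell_t(A_{t,i})$. Let $n$ satisfy $j(n)=i$.
Since $t_n\prec s_n\prec t_{n+1}$, we have
\[
A_{t,i}\cap R_{s_n}=B_n\cup(R_{s_n}\setminus R_{t_n}).
\]
So the vector $w=\ell_t(A_{t,i}\cap R_{s_n})-d_n(s_n)$ satisfies $Qw=0$. Its
two coordinates are differences of indicator functions, so
$\norm{w}_\infty\leq1$ and $N(w)\leq C\ep\leq\frac18$. Now
\[
g_i=d_n(s_n)+w+\ell_t(A_{t,i}\setminus R_{s_n}),
\]
and the last term belongs to $X_{s_n}$. By \eqref{xi}, we obtain
$\xi_n(g_i)>\frac14-\frac18=\frac18$.

Let $\zeta_i$ be a weak$^*$ cluster point of the subsequence
$(\xi_n)_{j(n)=i}$. Then $\zeta_i(g_i)\geq\frac18$ and, by Step 3, $\zeta_i$
is a norming functional of $x$. Suppose that all the $\zeta_i$ are equal to a
single functional $\zeta$. The sets $A_{t,i}$ are pairwise disjoint, so
$\norm{\sum_{i<k}g_i}_\ep=1$ for every $k\geq1$. This gives
\[
\frac k8\leq\zeta\Bigl(\sum_{i<k}g_i\Bigr)\leq C
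\]
for every $k$, which is impossible. Hence $N$ is not G\^{a}teaux
differentiable at $x$.
\end{proof}

\section{Consequences and examples}
\label{sect:examples}

We start with countable sums.

\begin{proof}[Proof of Corollary \ref{sums}]
Let $X_n=(X,\norm{\cdot}_{1/n})$. Each of the sums in question contains every
$X_n$ isometrically. Suppose that one of them admits a G\^{a}teaux norm. After
scaling, its restrictions to the summands are G\^{a}teaux norms $N_n$ on $X$
satisfying $\norm{\cdot}_{1/n}\leq N_n\leq C\norm{\cdot}_{1/n}$, with $C$
independent of $n$. Theorem \ref{main} gives $C>n/8$ for all $n$, a
contradiction.
\end{proof}

Corollary \ref{nowhere} rests on a general dichotomy. The idea is that any
norm on a hyperplane can be planted inside a small cap of a given unit ball.

\begin{prop}
\label{dichotomy}
Let $E$ be a Banach space that is isomorphic to its closed hyperplanes. Then
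the set of G\^{a}teaux norms on $E$ is either dense or nowhere dense.
\end{prop}

\begin{proof}
Suppose that it is not dense. Let $N_0$ be any norm on $E$ and let
$\eta\in(0,1)$. We shall find a norm $N_1$, with
$N_0\leq N_1\leq(1+2\eta)N_0$, that is not a limit of G\^{a}teaux norms.

Take $x_0$ with $N_0(x_0)=1$, let $\xi$ be a norming functional of $x_0$, and
put $H=\ker\xi$. Since $H$ is isomorphic to $E$, there exist a norm $|\cdot|$
on $H$ and $\gamma\in(0,1)$ such that no G\^{a}teaux norm $P$ on $H$ satisfies
\begin{equation}
\label{close}
(1-\gamma)P\leq|\cdot|\leq(1+\gamma)P.
\end{equation}
By scaling, we can assume that $N_0(y)\leq\eta$ whenever $|y|\leq2$. Choose
$\lambda>0$ such that $\lambda|x-\xi(x)x_0|\leq\eta N_0(x)$ for all $x\in E$,
and define
\[
N_1(x)=\max\bigl\{N_0(x),\ (1+\eta)|\xi(x)|+\lambda|x-\xi(x)x_0|\bigr\}.
\]
Then $N_0\leq N_1\leq(1+2\eta)N_0$. If $y\in H$ and $|y|\leq2$, then
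$N_0(x_0\pm y)\leq1+\eta$, and so $N_1(x_0\pm y)=1+\eta+\lambda|y|$.

Suppose that a G\^{a}teaux norm $N$ satisfies
$|N(x)-N_1(x)|\leq\lambda\gamma$ whenever $N_0(x)\leq2$. The function
\[
\varphi(y)=\lambda^{-1}
\bigl(\tfrac12N(x_0+y)+\tfrac12N(x_0-y)-1-\eta\bigr)
\]
is even, convex, continuous and G\^{a}teaux differentiable on $H$. It differs
from $|y|$ by at most $\gamma$ when $|y|\leq2$. By convexity, it follows that
\[
\set{y}{|y|\leq1-\gamma}\subseteq\set{y}{\varphi(y)\leq1}
\subseteq\set{y}{|y|\leq1+\gamma}.
\]
So the Minkowski functional $P$ of the middle set is a norm satisfying
\eqref{close}. Let $P(y)=1$, so that $\varphi(y)=1$. As $\varphi(0)<1$, we
have $\varphi'(y)\neq0$. If $\varphi'(y)(h)<0$, then $P(y+ch)\leq1$ for small
$c>0$, so every norming functional of $y$ is non-positive at $h$. Such a
functional must therefore be a multiple of $\varphi'(y)$, and is unique. Thus
$P$ is G\^{a}teaux, which is a contradiction.
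\end{proof}

\begin{proof}[Proof of Corollary \ref{nowhere}]
The elements $\{q\}$, $q\in\rat$, form an infinite clopen discrete subset of
$\sigma\rat$. So $X$ has a complemented copy of $c_0$, and is isomorphic to
its closed hyperplanes. By Theorem \ref{main}, G\^{a}teaux norms on $X$ exist
but are not dense. Now apply Proposition \ref{dichotomy}.
\end{proof}

Talagrand \cite{tal} showed, using the split interval, that admitting a
G\^{a}teaux norm is not a three-space property. His example is not an Asplund
space. The scattered space $R$ of Definition \ref{defR} provides one that is.

\begin{example}
\label{threespace}
The space $\Cz{R}$ admits no G\^{a}teaux norm, although it has a subspace
isometric to $\Cz{\sigma\rat}$ whose quotient is isomorphic to
$c_0(\Sigma\times\omega)$.

Indeed, suppose that $|\cdot|$ is a G\^{a}teaux norm on $\Cz{R}$, and let $N$
be a G\^{a}teaux norm on $X$. We can assume that both lie between
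$\norm{\cdot}_\infty$ and $M\norm{\cdot}_\infty$, for some $M$. Then
$x\mapsto(|Qx|^2+\ep^2N(x)^2)^{1/2}$ is a G\^{a}teaux norm lying between
$\norm{\cdot}_\ep$ and $\sqrt2M\norm{\cdot}_\ep$. For small $\ep$, this
contradicts Theorem \ref{main}.

Now define $T:\Cz{R}\to\ell_\infty(\Sigma\times\omega)$ by
$(TF)(t,i)=F(t^i)-F(t)$. It sends $\ind{R_t}$ to $0$, and it sends
$\ind{A_{t,i}\setminus R_s}$, $s\prec t$, and $\ind{A_{t,i}}$ to the unit
vector at $(t,i)$. The functions $F$ with $TF\in c_0(\Sigma\times\omega)$ form
a closed subalgebra containing the indicator functions of the generators. By
the Stone--Weierstrass theorem, this subalgebra is all of $\Cz{R}$. By Lemma
\ref{propR}, finitely many points $t^i$ have pairwise disjoint neighbourhoods
of the form $A_{t,i}\setminus R_s$. So every finitely supported vector has a
preimage of the same norm, and $T$ maps onto $c_0(\Sigma\times\omega)$.
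Finally, $\pi$ is a continuous proper surjection, so
$\ker T=\set{f\circ\pi}{f\in\Cz{\sigma\rat}}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{bs} V. Bible and R. J. Smith, \emph{Smooth and polyhedral
approximation in Banach spaces}, J. Math. Anal. Appl. \textbf{435} (2016),
1262--1272.

\bibitem{dgz} R. Deville, G. Godefroy and V. Zizler, \emph{Smoothness and
renormings in Banach spaces}, Longman, Harlow, 1993.

\bibitem{fhz} M. Fabian, P. H\'{a}jek and V. Zizler, \emph{A note on lattice
renormings}, Comment. Math. Univ. Carolin. \textbf{38} (1997), 263--272.

\bibitem{fzz} M. Fabian, L. Zaj\'{\i}\v{c}ek and V. Zizler, \emph{On
residuality of the set of rotund norms on a Banach space}, Math. Ann.
\textbf{258} (1982), 349--351.

\bibitem{hp} P. H\'{a}jek and A. Proch\'{a}zka, \emph{$C^k$-smooth
approximations of LUR norms}, Trans. Amer. Math. Soc. \textbf{366} (2014),
1973--1992.

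\bibitem{ht} P. H\'{a}jek and J. Talponen, \emph{Smooth approximations of
norms in separable Banach spaces}, Q. J. Math. \textbf{65} (2014), 957--969.

\bibitem{haydon95} R. Haydon, \emph{Baire trees, bad norms and the Namioka
property}, Mathematika \textbf{42} (1995), 30--42.

\bibitem{haydon96} R. Haydon, \emph{Smooth functions and partitions of unity
on certain Banach spaces}, Quart. J. Math. Oxford \textbf{47} (1996),
455--468.

\bibitem{haydon99} R. Haydon, \emph{Trees in renorming theory}, Proc. London
Math. Soc. \textbf{78} (1999), 541--584.

\bibitem{merc} S. Mercourakis, \emph{On weakly countably determined Banach
spaces}, Trans. Amer. Math. Soc. \textbf{300} (1987), 307--327.

\bibitem{smith06} R. J. Smith, \emph{On trees and dual rotund norms}, J.
Funct. Anal. \textbf{231} (2006), 177--194.

\bibitem{smith07} R. J. Smith, \emph{Trees, linear orders and G\^{a}teaux
smooth norms}, arXiv:0710.4230.

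\bibitem{smith09} R. J. Smith, \emph{Gruenhage compacta and strictly convex
dual norms}, J. Math. Anal. Appl. \textbf{350} (2009), 745--757.

\bibitem{smith11} R. J. Smith, \emph{Tree duplicates, $G_\delta$-diagonals
and Gruenhage spaces}, arXiv:1102.0982.

\bibitem{st} R. J. Smith and S. Troyanski, \emph{Approximation of norms on
Banach spaces}, arXiv:1804.05660.

\bibitem{tal} M. Talagrand, \emph{Renormages de quelques $\mathscr{C}(K)$},
Israel J. Math. \textbf{54} (1986), 327--334.

\bibitem{tod} S. Todor\v{c}evi\'{c}, \emph{Partitioning pairs of countable
ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\end{thebibliography}

\end{document}
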